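\documentclass[final]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Hk}{\operatorname{Hk}}
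\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spd}{\operatorname{Spd}}
\newcommand{\cInd}{\operatorname{c-Ind}}

\title{Torsion in the cohomology of local Shimura varieties when $l \neq p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $l$-adic cohomology of a Rapoport--Zink tower can have torsion, in contrast with Boyer's theorem for the Lubin--Tate tower. Consider a basic local Shimura variety for a Weil restriction, with cocharacter non-central at $g$ embeddings. We prove that the derived groups act trivially on its top $g$ compactly supported cohomology groups with torsion coefficients, and that every non-banal prime $l\neq p$ is a torsion prime once $g$ is large. For the Hilbert--Blumenthal tower we determine the torsion in every degree above the middle.
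\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $F$ be a finite extension of $\QQ_p$ with residue field of order $q$, and let $l\neq p$ be a prime. Shotton \cite{Sho} showed that, at a general point of the special fibre of the moduli space of tame $n$-dimensional representations of the Weil group of $F$, the singularities are those of a finite algebra. The basic case is the ring $B_{q,n}$ of functions on the $q$-power-stable semisimple conjugacy classes in $GL_n$, and the same ring accounts for congruences between representations of $GL_n(\FF_q)$. The two sides of the local Langlands correspondence are linked by the cohomology of local Shimura varieties, which is expected to be computed by coherent sheaves on this moduli space \cite{FS,Zhu20}. We study how the congruences affect that cohomology when it is taken with coefficients in $\ZZ_l$.

For the Lubin--Tate tower they produce no torsion: this is a theorem of Boyer \cite{Boy}, valid in all heights and for all $l\neq p$. It is natural to ask whether the same holds for other Rapoport--Zink towers. We show that it does not. For $\Res_{F/\QQ_p}GL_n$, with enough non-central embeddings, the torsion primes in a stable range of degrees are exactly the primes at which $B_{q,n}$ is not \'etale.

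We now state the results. Throughout, $H$ is a connected reductive group over $F$ whose derived group is simply connected, absolutely almost simple and isotropic, and $G=\Res_{F/\QQ_p}H$. Let $\mu=(\mu_\tau)_\tau$ be a minuscule cocharacter of $G$, where $\tau$ runs over the embeddings of $F$ in $\overline{\QQ}_p$. Let $g\geq 1$ be the number of $\tau$ for which $\mu_\tau$ is not central. Let $\Fc$ be the flag variety of $\mu$ over $C=\mathbb{C}_p$, and let $d=\dim\Fc$.

For $b\in B(G,\mu)$, let $M=M(b)$ be a fibre of the determinant map on the infinite-level local Shimura variety over $C$ \cite{RZ,SW}. It has commuting actions of
\[G^1=H^{\der}(F)\qquad\text{and}\qquad J_b^1=\ker\bigl(J_b(\QQ_p)\to G^{\ab}(\QQ_p)\bigr).\]
For $K\subset G^1$ compact open, $M_K=M/K$ is a smooth rigid space with an \'etale period map to $\Fc$. When $b$ is basic, the $M_K$ are the connected components of the usual finite-level spaces. It is convenient to count degrees from the top, so we put
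\[H_i(M_K,\ZZ/l^m)=H^{2d-i}_c(M_K,\ZZ/l^m),\qquad H_i(M_K,\ZZ_l)=\varprojlim_m H_i(M_K,\ZZ/l^m).\]
In Theorems~A and~C, the torsion subgroup of $H_i(M_K,\ZZ_l)$ equals that of the usual group $H_c^{2d-i}(M_K,\ZZ_l)$; see Lemma~\ref{lem:huber}.

The simplest case is the Hilbert--Blumenthal tower, for which $d=g$.

\begin{theoremA}[Theorem~\ref{thm:HB}]
Suppose that $F/\QQ_p$ is unramified, $H=GL_2$, $b$ is basic and $K$ is pro-$p$. Let $l\neq p$ be any prime and let $0\leq i<g$. Then $H_i(M_K,\ZZ_l)=0$ for $i$ odd, while for $i=2j$
\[H_{2j}(M_K,\ZZ_l)\cong \ZZ_l^{\binom{g}{j}}\oplus\bigl(\ZZ_l/(q^2-1)\bigr)^{\binom g0+\binom g1+\dots+\binom g{j-1}}.\]
\end{theoremA}

So there is torsion as soon as $g\geq 3$ and $l\mid q^2-1$. The group $\ZZ_l/(q^2-1)$ is $K_3(\FF_q)\otimes\ZZ_l$. It is also the cotangent module, along the identity section, of the $SL_2$ version of Shotton's ring. The main step towards Theorem~A holds for every $H$, in every depth, and for every $l \neq p$.

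\begin{theoremB}[Theorems~\ref{thm:stable} and~\ref{thm:isogeny}]
Let $b\in B(G,\mu)$ and $i<g-\langle2\rho,\nu_b\rangle$.
\begin{enumerate}
\item The group $\varinjlim_K H_i(M_K,\ZZ/l^m)$ is finite and independent of $b$. Both $G^1$ and $J_b^1$ act trivially on it, and the limit is attained at every pro-$p$ level.
\item For $K$ pro-$p$, the $\ZZ_l$-module $H_i(M_K,\ZZ_l)$ is finitely generated, and its rank is the $i$th Betti number of $\Fc$.
\end{enumerate}
\end{theoremB}

\begin{theoremC}[Theorem~\ref{thm:torsion} and Corollary~\ref{cor:GLn}]
Let $b$ be basic and $K$ pro-$p$.
\begin{enumerate}
\item Suppose that $H^{\der}(F)$ has an element of order $l$ which has exactly $r\geq1$ eigenvalues different from $1$, counted with multiplicity, in some algebraic representation of $H^{\der}$ over $C$. If $g\geq 2r-1$, then $H_i(M_K,\ZZ_l)$ has non-zero torsion for some $i\leq 2r-2$.
\item Suppose that $H=GL_n$ and $g\geq 2n-1$. Then $\bigoplus_{i<g}H_i(M_K,\ZZ_l)$ has non-zero torsion if and only if $l$ divides $|GL_n(\FF_q)|$.
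\end{enumerate}
\end{theoremC}

By Theorem~B, this torsion does not die as the level shrinks.

The proofs use the moduli stack of $G$-bundles on the Fargues--Fontaine curve. The cohomology of $M_K$ is a stalk of a composite of $g$ Hecke operators. We show that, modulo constant sheaves, each of these operators improves the trivial bound on perverse amplitude by one degree (Proposition~\ref{prop:step}). Away from the basic strata this follows from comparing the two projections from the Hecke stack. On the basic strata it follows from connectedness. After $g$ steps only constant sheaves remain in the top $g$ degrees, and this gives Theorem~B. Torsion is then forced by Chern classes: an element of order $l$ gives an odd-degree homology class on the moduli stack, and this class has to be cancelled because $\Fc$ has no odd homology. For Theorem~A we combine Theorem~B with an affine paving of the special fibre and the periodicity of the cohomology of $SL_2(\FF_q)$.

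Hecke operators are treated in Section~\ref{sec:hecke}, Theorems~B and~C in Section~\ref{sec:homology}, and Theorem~A in Section~\ref{sec:HB}.

The closest earlier result is Boyer's. We know of no earlier example of torsion at pro-$p$ level. Bounds on the amplitude of Hecke operators with torsion coefficients, after localisation at a \emph{generic} parameter, go back to Koshikawa \cite{Kos} and Hamann--Lee \cite{HL}. Our classes lie at the opposite extreme, and we make no use of Langlands parameters. The geometric inputs are the work of Fargues--Scholze \cite{FS}, the dualizing complexes computed by Hamann--Imai \cite{HI}, and the density and connectedness theorems of Gleason--Louren\c{c}o \cite{GL} and Gleason--Lim--Xu \cite{GLX}. The last of these omits anisotropic groups, and Lemma~\ref{lem:connected} supplies the cases we need. Theorem~B is a local and integral analogue of the theorems of Matsushima \cite{Mat} and Borel \cite{Bor}. The principle that a trivial action on low-degree homology forces torsion of $K$-theoretic origin is familiar from Calegari's work on congruence subgroups \cite{Cal}.

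Our range counts embeddings rather than real rank. In particular we obtain no torsion when $F=\QQ_p$, and we do not decide the question for the Siegel tower.

\subsection{Notation}
\label{sec:notation}

All v-stacks are over $\Spd C$, and $\infty$ is the corresponding point of the Fargues--Fontaine curve. We fix roots of unity in $C$ and omit Tate twists. We write $\Lambda=\ZZ/l^m$ and $D(X)=D_{\text{\'et}}(X,\Lambda)$, with the operations of \cite{Sch}; all functors are derived. For a $\Lambda$-module $V$, the constant sheaf on $X$ is $V_X$. For a locally pro-$p$ group $J$, we write $C_*(J,-)$ for the derived coinvariants of smooth representations. For a complex, $H_i$ means $H^{-i}$. The \emph{determinant} of a $G$-bundle is the associated bundle for the torus $G^{\ab}=G/G^{\der}$.

\section{Hecke operators}
\label{sec:hecke}

\subsection{Bundles with fixed determinant}
\label{sec:bundles}

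For $b\in B(G)$ basic, let $B_b$ be the stack of $G$-bundles $\Ec$ with an isomorphism $\det\Ec\cong\det\Ec_b$. Twisting by $\Ec_b$ identifies it with $\Bun_{J_b^{\der}}$. We use the following facts about $B=B_b$, from \cite[Chapters III--V]{FS}.

The stack $B$ is cohomologically smooth of dimension $0$. Each point $x\in|B|$ is a locally closed stratum $i_x:B^x\to B$, cohomologically smooth of dimension $-c(x)$, where $c(x)=\langle2\rho,\nu_x\rangle$. As $J_b^{\der}$ is simply connected there is exactly one basic point $o$. It is open, and we write $j=i_o$. For $x\neq o$ we have $c(x)\geq1$, and only finitely many $x$ have $c(x)$ below a given bound.

The stratum $B^x$ is the classifying stack of an extension $\widetilde J_x$ of a $p$-adic reductive group $J_x$ by a cohomologically smooth group. The category $D(B^x)$ is the derived category of smooth $\Lambda$-representations of $J_x$. By \cite[Proposition~1.1 and Corollary~1.7]{HI}, the dualizing complex of $B$ is $\Lambda$ and that of $B^x$ is $\delta_x^{-1}[-2c(x)]$. Here $\delta_x$ is the transfer to $J_x$ of the modulus character of the parabolic defined by $\nu_x$. Hence $i_x^!V_B=V\otimes\delta_x^{-1}[-2c(x)]$.

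Since $B$ is cohomologically smooth, $V\mapsto V_B$ has a left adjoint $\pi_\natural:D(B)\to D(\Lambda)$. We put $H_i(B,A)=H_i(\pi_\natural A)$. By adjunction,
\begin{equation}\label{eq:stratum}
\pi_\natural\, i_{x!}N=C_*(J_x,N\otimes\delta_x)[2c(x)].
\end{equation}

\begin{lemma}\label{lem:devissage}
Suppose that $A\in D(B)$ and that $i_x^*A\in D^{\leq 2c(x)-r}$ for all $x$. Then $\pi_\natural A\in D^{\leq-r}$, and so $\RHom(A,V_B)\in D^{\geq r}$ for every $\Lambda$-module $V$.
\end{lemma}

\begin{proof}
The object $A$ is the filtered colimit of the extensions by zero of its restrictions to quasi-compact opens. Each of these has a finite filtration with pieces $i_{x!}i_x^*A$. Now use~\eqref{eq:stratum}.
\end{proof}

\subsection{Hecke correspondences}
\label{sec:correspondences}

Write $\mu=\mu_1\cdots\mu_g$, where the $\mu_k$ are supported on disjoint sets of embeddings and each is non-central at exactly one embedding. Over $\Spd C$, the $B_{\mathrm{dR}}^+$-Grassmannian of $G$ is a product indexed by the embeddings. So a modification of type $\mu$ at $\infty$ factors uniquely into modifications of types $\mu_1,\dots,\mu_g$.

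Let $b_0=1$, and let $b_k$ be the basic element in the component of $\Bun_G$ containing the modifications of $\Ec_{b_{k-1}}$ of type $\mu_k$. Fix an isomorphism between $\det\Ec_{b_k}$ and the corresponding modification of $\det\Ec_{b_{k-1}}$, and put $B_k=B_{b_k}$. Modifications of type $\mu_k$ that respect these determinants form a correspondence
\[B_{k-1}\xleftarrow{\ h\ }\Hk_k\xrightarrow{\ h'\ }B_k.\]
Each of $h$ and $h'$ is a bundle of flag varieties of dimension $d_k=\langle2\rho,\mu_k\rangle$, associated with the fibre at $\infty$ of the universal bundle. Define
\[T_k=h'_*h^*[2d_k],\qquad T_k'=h_*h'^*[2d_k].\]
Until Theorem~\ref{thm:mixing} we fix $k$, and write $B$, $B'$, $\Hk$, $T$, $T'$ for $B_{k-1}$, $B_k$, $\Hk_k$, $T_k$, $T_k'$. All our statements and proofs apply equally with the two sides exchanged.

By Poincar\'e duality, $h'_*[2d_k]$ is left adjoint to $h'^*$. In particular $T$ preserves $D^{\leq0}$, and there is a trace map $TV_B\to V_{B'}$. The projection formula gives
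\begin{equation}\label{eq:symmetry}
\pi_\natural(TA\otimes A')\cong\pi_\natural(h^*A\otimes h'^*A')\cong\pi_\natural(A\otimes T'A').
\end{equation}

\begin{lemma}\label{lem:constant}
For every $\Lambda$-module $V$ we have $H^0(B,V)=V$ and $H^1(B,V)=H^1(\Hk,V)=0$. The bounded complexes with constant cohomology sheaves form a triangulated subcategory of $D(B)$, and $T$ takes it to the corresponding subcategory of $D(B')$.
\end{lemma}

\begin{proof}
Let $\Lambda_\partial$ be the cone of $j_!\Lambda\to\Lambda$. By Lemma~\ref{lem:devissage}, $\RHom(\Lambda_\partial,V_B)\in D^{\geq2}$. So $H^0(B,V)=V$, and $H^1(B,V)$ injects into $\Hom(J_o,V)$. On $B_0$ the group $J_o=H^{\der}(F)$ is perfect, because $H^{\der}$ is simply connected and isotropic. Thus $H^1(B_0,V)=0$. Flag varieties are connected and have no odd cohomology, so $h^*$ and $h'^*$ are isomorphisms on $H^1$. The vanishing follows for all $k$.

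It follows that $\Hom(V_B,W_B[s])=\operatorname{Ext}_\Lambda^s(V,W)$ for $s\leq1$. So constant sheaves are closed under kernels, cokernels and extensions. Finally, the sheaves $R^sh'_*V$ are constant, because the structure group of the flag bundle is connected.
\end{proof}

\subsection{Newton strata}
\label{sec:newton}

For $x\in|B|$ and $y\in|B'|$, let $\Fc_x$ and $\Fc_y$ be the fibres of $h$ and $h'$ at $C$-points representing $x$ and $y$. Let $Z(x,y)\subset\Fc_x$ be the preimage of $B'^y$, and let $Z(y,x)\subset\Fc_y$ be the preimage of $B^x$. A flag variety is quasi-compact, so it meets only finitely many strata.

We use the following two results. In both, $G'$ is a reductive group over $\QQ_p$, $\lambda$ is a cocharacter, and $b'\in B(G',\lambda)$.

\begin{theorem}[{\cite[Theorem~1.1]{GL}}]\label{thm:GL}
The locus in $\Gr_{G',\leq\lambda}$ on which the modification of $\Ec_{b'}$ is trivial is connected and dense.
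\end{theorem}

\begin{theorem}[{\cite[\S1.5]{GLX}}]\label{thm:GLX}
Suppose that $G'^{\,\mathrm{ad}}$ has no anisotropic factor and that $(b',\lambda)$ is Hodge--Newton irreducible. Then the set of geometric connected components of the infinite-level moduli space of shtukas is a torsor under the cokernel of $G'^{\,\mathrm{sc}}(\QQ_p)\to G'(\QQ_p)$.
\end{theorem}

\begin{lemma}\label{lem:interior}
If $x$ is not basic, then at least one of $Z(x,y)$ and $Z(y,x)$ has empty interior.
\end{lemma}

\begin{proof}
Suppose not. The map $\Fc_x\to h^{-1}(B^x)$ is a $\widetilde J_x$-torsor, and so is open. Hence there is a non-empty open substack $U_x\subset h^{-1}(B^x)$ on which $h'$ takes the value $y$. Likewise there is a non-empty open $U_y\subset h'^{-1}(B'^y)$ on which $h$ takes the value $x$.

Let $Y_s$ be the space of chains of modifications $\Ec_x=\Ec_0\dashrightarrow\Ec_1\dashrightarrow\dots\dashrightarrow\Ec_s$ whose types are alternately $\mu_k$ and its dual $\mu_k^*$. Let $\lambda_s$ be the sum of these $s$ dominant cocharacters. Let $Y_s^\circ\subset Y_s$ be the open locus on which the composite has type exactly $\lambda_s$. Convolution identifies $Y_s^\circ$ with the open cell of $\Gr_{\leq\lambda_s}$. The geometric fibres of $Y_s^\circ\to Y_{s-1}^\circ$ are dense Zariski open subsets of flag varieties.

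We claim that there is a non-empty open $O_s\subset Y_s^\circ$ on which $\Ec_s$ has type $x$ if $s$ is even, and type $y$ if $s$ is odd. Given $O_{s-1}$, pull back $U_x$ or $U_y$ to $Y_s|_{O_{s-1}}$. The result is open and meets every geometric fibre. It therefore meets $Y_s^\circ$, and we take $O_s$ to be the intersection.

Now $\lambda_{2s}=s(\mu_k+\mu_k^*)$ is a non-zero dominant element of the coroot lattice. Since $G^{\mathrm{ad}}$ is simple over $\QQ_p$, every simple coroot has positive coefficient in its Galois average. So $x\in B(J_{b_{k-1}},\lambda_{2s})$ for large $s$. By Theorem~\ref{thm:GL}, the basic locus is then dense in $\Gr_{\leq\lambda_{2s}}$. But it does not meet $O_{2s}$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:estimate}
Suppose that $x\in|B|$ and $y\in|B'|$ are not both basic. For every smooth representation $\sigma$ of $J_x$,
\[i_y^*\,T\,i_{x!}\sigma\in D^{\leq c(y)-c(x)-1}.\]
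\end{proposition}

\begin{proof}
Write $N=i_y^*Ti_{x!}\sigma$. By proper base change, its underlying complex is $R\Gamma(\Fc_y,\Gc)[2d_k]$ for an \'etale sheaf $\Gc$ whose stalks vanish outside $Z(y,x)$. So $N\in D^{\leq0}$, and the dual of $H^0(N)$ is $\Hom(\Gc,\Lambda)$. A non-zero local section of $\Lambda$ is non-zero on an open set. So $\Hom(\Gc,\Lambda)=0$ if $Z(y,x)$ has empty interior. Thus
\begin{equation}\label{eq:first}
N\in D^{\leq0},\quad\text{and }N\in D^{\leq-1}\text{ if $Z(y,x)$ has empty interior.}
\end{equation}

Next apply \eqref{eq:symmetry} to $A=i_{x!}\sigma$ and $A'=i_{y!}\sigma'$, where $\sigma'=C_c^\infty(J_y,\Lambda)\otimes\delta_y^{-1}$. By~\eqref{eq:stratum} we obtain an isomorphism of complexes of $\Lambda$-modules
\[N[2c(y)]\cong C_*\bigl(J_x,\sigma\otimes N'\otimes\delta_x\bigr)[2c(x)],\qquad N'=i_x^*\,T'\,i_{y!}\sigma'.\]
Applying \eqref{eq:first} to $N'$ gives
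\begin{equation}\label{eq:second}
N\in D^{\leq2c(y)-2c(x)},\quad\text{with one degree less if $Z(x,y)$ has empty interior.}
\end{equation}

If $c(y)>c(x)$, the proposition follows from \eqref{eq:first}. If $c(y)<c(x)$, it follows from \eqref{eq:second}. If $c(y)=c(x)$, then $x$ is not basic, and by Lemma~\ref{lem:interior} one of the two improved bounds applies.
\end{proof}

\subsection{The basic strata}
\label{sec:basic}

Let $J$ and $J'$ be the groups attached to the basic points of $B$ and $B'$. Let $S$ be the fibre of $\Hk$ over this pair of points. It is a fibre of the determinant map on a basic infinite-level local Shimura variety for $J_{b_{k-1}}$, and also on one for $J_{b_k}$. The spaces $S/J$ and $S/J'$ are admissible loci, and are connected by Theorem~\ref{thm:GL}.

\begin{lemma}\label{lem:connected}
For every compact open $K\subset J$, the space $S/K$ is connected.
\end{lemma}

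\begin{proof}
Both data are Hodge--Newton irreducible, since they are basic, $\mu_k$ is not central and $G^{\mathrm{ad}}$ is simple over $\QQ_p$. If $J$ or $J'$ is isotropic, then Theorem~\ref{thm:GLX} shows that the determinant map is a bijection on components. So $S$ is connected.

Otherwise $J=SL_1(\Delta)$ for a division algebra $\Delta$ over $F$. This group is prosolvable, and its abelianisation has order prime to $p$ \cite{Rie}. We may assume that $K$ is normal. The groups $J$ and $J'$ act on the finite set $\pi_0(S/K)$. The actions commute, and each is transitive. So $\pi_0(S/K)$ is a bitorsor under a common quotient $Q$ of $J$ and $J'$, and the two resulting $Q$-torsors on $[S/(J\times J')]$ are isomorphic.

Suppose that $Q\neq1$. Then $Q$ has a quotient of prime order different from $p$. Everything so far holds for all $l \neq p$, so we may take this quotient to be $\Lambda$. Let $U=h^{-1}(B^o)$ and $U'=h'^{-1}(B'^o)$, so that $U\cap U'=[S/(J\times J')]$. We have non-zero classes $a\in H^1(B^o,\Lambda)$ and $a'\in H^1(B'^o,\Lambda)$ whose pullbacks agree on $U\cap U'$. So $h^*a$ extends to $U\cup U'$.

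The obstruction to extending it further to $\Hk$ lies in $H^2$ of
\[\RHom(h^*\Lambda_\partial\otimes h'^*\Lambda_\partial,\Lambda)=\RHom(T\Lambda_\partial\otimes\Lambda_\partial,\Lambda).\]
The object $T\Lambda_\partial\otimes\Lambda_\partial$ vanishes at the basic point. By Proposition~\ref{prop:estimate}, its restriction to any other $y$ lies in degrees at most $c(y)-2\leq2c(y)-3$. So the obstruction vanishes by Lemma~\ref{lem:devissage}. As $H^1(\Hk,\Lambda)=0$, we get $h^*a=0$. But $U\to B^o$ is a flag bundle, so $a=0$. This is a contradiction.
\end{proof}

For a smooth representation $\sigma$ of $J$ with coinvariants $\sigma_J$, there is a natural composite $Tj_!\sigma\to T(\sigma_J)_B\to(\sigma_J)_{B'}$.

\begin{corollary}\label{cor:coinvariants}
This composite induces an isomorphism $H^0(j^*Tj_!\sigma)\cong\sigma_J$. In particular, $J'$ acts trivially on $H^0(j^*Tj_!\sigma)$.
\end{corollary}

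\begin{proof}
Both sides are right exact in $\sigma$ and commute with direct sums. For $\sigma=\cInd_K^J\Lambda$ the map is the trace $H_c^{2d_k}(S/K,\Lambda)\to\Lambda$, which is an isomorphism by Lemma~\ref{lem:connected}.
\end{proof}

\subsection{Hecke operators modulo constant sheaves}
\label{sec:mixing}

\begin{definition}
Let $\Pc^{\leq r}$ be the class of $A\in D(B)$ such that $i_x^*A\in D^{\leq c(x)+r}$ for all $x$.
\end{definition}

This is one half of the perverse $t$-structure; we do not need the other half.

\begin{proposition}\label{prop:step}
If $A\in\Pc^{\leq0}$, then there are a $\Lambda$-module $V$ and a distinguished triangle
\[A'\to TA\to V_{B'}\]
with $A'\in\Pc^{\leq-1}$.
\end{proposition}

\begin{proof}
Put $N=TA$, $N_0=Tj_!j^*A$, $\sigma=H^0(j^*A)$ and $W=\sigma_J$. For each $y$, the object $i_y^*N$ has a finite filtration with pieces $i_y^*Ti_{x!}i_x^*A$. By Proposition~\ref{prop:estimate}, such a piece lies in $D^{\leq c(y)-1}$ unless both $x$ and $y$ are basic. This has two consequences.
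\begin{enumerate}
\item For $y\neq o$, both $i_y^*N$ and $i_y^*N_0$ lie in $D^{\leq c(y)-1}$.
\item We have $j^*N\in D^{\leq0}$, and $V=H^0(j^*N)$ is a quotient of $H^0(j^*N_0)$. By Corollary~\ref{cor:coinvariants} the latter is $W$, so $J'$ acts trivially on $V$.
\end{enumerate}
For $y\neq o$ we have $c(y)-1\leq2c(y)-2$. Lemma~\ref{lem:devissage}, applied to the cone of $j_!j^*N\to N$, therefore shows that
\[\Hom(N,V_{B'})=\Hom(j^*N,V).\]
The same holds for $N_0$. Let $f:N\to V_{B'}$ extend the truncation map $j^*N\to V$, and let $A'$ be its fibre. Then $j^*A'\in D^{\leq-1}$. If $c(y)\geq2$, then $i_y^*A'\in D^{\leq c(y)-1}$ by (1).

Suppose that $c(y)=1$. We must show that $H^0(i_y^*N)\to V$ is surjective. Among the finitely many non-empty $Z(y,x)$, choose one that is open. Then $H^0(i_y^*Ti_{x!}\Lambda)\neq0$, so Proposition~\ref{prop:estimate} gives $c(x)=0$. Hence $Z=Z(y,o)$ is non-empty.

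The composites $N_0\to N\to V_{B'}$ and $N_0\to W_{B'}\to V_{B'}$ agree on the basic stratum, so they are equal. On $H^0$ of the stalk at $y$, the second is
\[H_c^{2d_k}(Z,\sigma)\to H_c^{2d_k}(Z,W)\to W\to V.\]
Each of these maps is surjective.
\end{proof}

\begin{theorem}\label{thm:mixing}
Let $A\in\Pc^{\leq0}\subset D(B_0)$ and put $N=T_g\cdots T_1A$. There is a distinguished triangle $A'\to N\to L$ in $D(B_g)$ such that $A'\in\Pc^{\leq-g}$, and $L$ lies in degrees $[1-g,0]$ and has constant cohomology sheaves. The map $N\to L$ is functorial in $A$. Moreover:
\begin{enumerate}
\item $H_i(i_y^*N)\to H_i(i_y^*L)$ is an isomorphism for $i<g-c(y)$;
\item $H_i(B_g,N)\to H_i(B_g,L)$ is an isomorphism for $i<g$ and is surjective for $i=g$.
\end{enumerate}
The same holds for $T_1'\cdots T_g':D(B_g)\to D(B_0)$.
\end{theorem}

\begin{proof}
Suppose that $A'_k\to T_k\cdots T_1A$ is a map with $A_k'\in\Pc^{\leq-k}$ whose cone is bounded, lies in $D^{\leq0}$, and has constant cohomology sheaves. Proposition~\ref{prop:step} gives a map $A'_{k+1}\to T_{k+1}A'_k$ with $A'_{k+1}\in\Pc^{\leq-k-1}$ and cone $V[k]$. By Lemma~\ref{lem:constant}, the composite $A'_{k+1}\to T_{k+1}\cdots T_1A$ has the properties we assumed, with $k+1$ in place of $k$. By induction we reach $k=g$. The truncation $\tau^{\leq-g}$ of the last cone lies in $\Pc^{\leq-g}$, so we may take $L$ to be its truncation $\tau^{>-g}$.

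By Lemma~\ref{lem:devissage}, $\pi_\natural A'\in D^{\leq-g}$. This gives (2). It also shows that $\RHom(A',L_1)\in D^{\geq1}$ for every $L_1$ in degrees $[1-g,0]$ with constant cohomology sheaves. So $N\to L$ is the universal map from $N$ to such an object, and is functorial. Statement (1) holds because $i_y^*A'\in D^{\leq c(y)-g}$.
\end{proof}

\section{Homology of local Shimura varieties}
\label{sec:homology}

\subsection{The stable range}
\label{sec:stable}

An element $b\in B(G,\mu)$ gives a point $y\in|B_g|$, with $J_y=J_b^1$ and $c(y)=\langle2\rho,\nu_b\rangle$. The fibre over $y$ of the composite of the correspondences $\Hk_k$ is $\Fc$. The space $M$ is the fibre over the pair $(o,y)$. It is a $G^1$-torsor over the admissible locus $\Fc^a\subset\Fc$. By proper base change,
\begin{equation}\label{eq:stalk}
i_y^*\,T_g\cdots T_1\,j_!C_c^\infty(G^1,\Lambda)=R\Gamma_c(M,\Lambda)[2d].
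\end{equation}
The homology of this complex is $H_i(M,\Lambda)=\varinjlim_KH_i(M_K,\Lambda)$. For $K$ pro-$p$ we have $H_i(M_K,\Lambda)=H_i(M,\Lambda)^K$.

\begin{theorem}\label{thm:stable}
Let $i<g-\langle2\rho,\nu_b\rangle$. Then $H_i(M(b),\Lambda)\cong H_i(M(b_g),\Lambda)$, compatibly with change of $m$, and both $G^1$ and $J_b^1$ act trivially on this group. In particular, it equals $H_i(M_K,\Lambda)$ for every pro-$p$ level $K$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:mixing} to $A=j_!C_c^\infty(G^1,\Lambda)$, on which $G^1$ acts by automorphisms. By \eqref{eq:stalk}, $H_i(M,\Lambda)$ is the stalk at $y$ of the constant sheaf $H_i(L)$. So $J_b^1$ acts trivially on it, and as a $G^1$-module it does not depend on $b$.

It remains to treat the action of $G^1$ when $b=b_g$ is basic. In this case $M$ is also a $J_b^1$-torsor over the basic locus in the dual flag variety. Hence
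\begin{equation}\label{eq:dual}
j^*\,T_1'\cdots T_g'\,j_!C_c^\infty(J_b^1,\Lambda)=R\Gamma_c(M,\Lambda)[2d]
\end{equation}
as complexes of $G^1$-modules. Theorem~\ref{thm:mixing}, in the reverse direction, shows that $G^1$ acts trivially on the homology in degrees less than $g$.
\end{proof}

From now on $b$ is basic, $K$ is pro-$p$, and $B=B_0=\Bun_{G^{\der}}$. We put $\HH_i=H_i(M_K,\ZZ_l)$ for $0\leq i<g$, and $\HH_i=0$ for all other $i$.

\subsection{Comparison with the flag variety}
\label{sec:flag}

\begin{lemma}\label{lem:finite}
For a finite $\ZZ_l$-module $V$, the groups $H_s(B,V)$ are finite and $H_0(B,V)=V$. For each $s>0$, the group $H_s(B,V)$ is killed by a non-zero integer that does not depend on $V$.
\end{lemma}

\begin{proof}
By \eqref{eq:stratum}, $H_s(B,V)$ is built from subquotients of the finitely many groups $H_{s-2c(x)}(J_x,V\otimes\delta_x)$ with $2c(x)\leq s$. The group $J_x$ acts properly and cocompactly on its extended building, and each stabiliser has an open normal pro-$p$ subgroup. So these groups are finite.

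If $x\neq o$, there is a central element $z\in J_x$ with $\delta_x(z)=p^a$ for some $a>0$: evaluate a suitable multiple of $\nu_x$ at $p$. Central elements act trivially on homology, so $p^a-1$ kills $H_*(J_x,V\otimes\delta_x)$.

If $x=o$, a chamber is a strict fundamental domain for $J_o=G^1$. In the resulting spectral sequence, the bottom row computes the homology of a simplex. The other rows are killed by the product of the orders of the finite reductive quotients of the standard parahoric subgroups.
\end{proof}

We extend $H_s(B,-)$ to profinite $\ZZ_l$-modules by taking inverse limits, which are exact on finite groups. If $V$ is finitely generated and $s>0$, then $H_s(B,V)$ is finite. Indeed, if $l^a$ kills $H_s(B,\ZZ_l)$, then this group injects into $H_s(B,\ZZ/l^a)$.

Let $N=T_1'\cdots T_g'\,j_!C_c^\infty(J_b^1,\Lambda)$, and let $N\to L$ be given by Theorem~\ref{thm:mixing}. By \eqref{eq:symmetry} and \eqref{eq:stratum},
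\[\pi_\natural N=C_*\bigl(J_b^1,C_c^\infty(J_b^1,\Lambda)\otimes R\Gamma(\Fc,\Lambda)[2d]\bigr)=R\Gamma(\Fc,\Lambda)[2d].\]
By \eqref{eq:dual}, the sheaf $H_t(L)$ is constant with value $H_t(M,\Lambda)$ for $t<g$. The truncations of $L$ therefore give a spectral sequence, with rows $0\leq t<g$,
\begin{equation}\label{eq:ss-finite}
E^2_{s,t}=H_s\bigl(B,H_t(M,\Lambda)\bigr)\Longrightarrow H_{s+t}(B,L).
\end{equation}
Its abutment is $H_i(\Fc,\Lambda)$ in degrees $i<g$, and is a quotient of $H_g(\Fc,\Lambda)$ in degree $g$.

\begin{theorem}\label{thm:isogeny}
For $i<g$, the group $H_i(M,\Lambda)$ is finite, and the edge map $\HH_i\to H_i(\Fc,\ZZ_l)$ has finite kernel and cokernel. In particular, $\HH_i$ is finitely generated, and is finite for odd $i$.
\end{theorem}

\begin{proof}
The kernel of the edge map of \eqref{eq:ss-finite} in degree $i$ is built from subquotients of the $E^2_{s,i-s+1}$ with $s\geq2$. So $H_i(M,\Lambda)$ is finite, by Lemma~\ref{lem:finite} and induction on $i$.

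By the functoriality in Theorem~\ref{thm:mixing}, the spectral sequences \eqref{eq:ss-finite} form an inverse system as $m$ varies. Their terms are finite, so in the limit we obtain a spectral sequence
\begin{equation}\label{eq:ss}
E^2_{s,t}=H_s(B,\HH_t)\Longrightarrow\varprojlim_mH_{s+t}(B,L).
\end{equation}
The kernel and cokernel of its edge map in degree $i$ are built from subquotients of the $E^2_{s,t}$ with $s>0$ and $t<i$. These are finite by induction on $i$.
\end{proof}

We relate $\HH_i$ to compactly supported $l$-adic cohomology, as defined in \cite[\S IX.3]{FS}.

\begin{lemma}\label{lem:huber}
For $i<g$, the groups $\HH_i$ and $H_c^{2d-i}(M_K,\ZZ_l)$ have isomorphic torsion subgroups.
\end{lemma}

\begin{proof}
Write $P=H_c^{2d-i}(M_K,\ZZ_l)$ and $P'=H_c^{2d-i+1}(M_K,\ZZ_l)$. There are exact sequences
\[0\to P/l^m\to H_i(M_K,\ZZ/l^m)\to P'[l^m]\to0.\]
The Tate module of $P'$ is torsion-free. So $\HH_i$ has the same torsion as the $l$-adic completion of $P$. This is the torsion of $P$ itself, provided that the latter has bounded exponent.

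Now $P$ is a direct summand of a cohomology group of the full local Shimura variety at a pro-$p$ level. The cohomology complex of that space is a compact complex of smooth $\ZZ_l$-representations of $J_b(\QQ_p)$ \cite[Theorem~IX.3.1]{FS}. Finitely generated smooth representations are noetherian \cite{DHKM}. So the torsion in each degree is finitely generated as a representation, and has bounded exponent.
\end{proof}

\subsection{Torsion}
\label{sec:torsion}

\begin{lemma}\label{lem:chern}
Let $Q\subset G^1$ be cyclic of order $l$. Suppose that a generator of $Q$ has exactly $r\geq1$ eigenvalues different from $1$ in a representation $R$ of $H^{\der}$ over $C$. Then $H_{2r-1}(Q,\ZZ_l)\to H_{2r-1}(B,\ZZ_l)$ is injective.
\end{lemma}

\begin{proof}
Regard $R$ as a representation of one factor of $G^{\der}_C$. The fibre at $\infty$ of the universal bundle then gives a vector bundle on $B$. The projective bundle formula defines its Chern classes $c_s\in H^{2s}(B,\ZZ_l)=\varprojlim_mH^{2s}(B,\ZZ/l^m)$.

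The pullback of this bundle to $[\Spd C/Q]$ is a sum of characters, of which $r$ are non-trivial. The first Chern class of a non-trivial character is a generator of $H^2(Q,\ZZ_l)$. As $H^*(Q,\ZZ_l)=\ZZ_l[u]/(lu)$ with $u$ in degree $2$, the class $c_r$ restricts to a generator of $H^{2r}(Q,\ZZ_l)$.

For both $B$ and $Q$, the homology in each positive degree has bounded exponent. So $H^{2r}(-,\ZZ_l)$ is the Pontryagin dual of $H_{2r-1}(-,\ZZ_l)$. We have shown that the dual of the map in the lemma is surjective.
\end{proof}

\begin{theorem}\label{thm:torsion}
In the situation of Lemma~\ref{lem:chern}, suppose that $g\geq2r-1$. Then $\HH_i$ has non-zero torsion for some $i\leq2r-2$.
\end{theorem}

\begin{proof}
Suppose not. By Theorem~\ref{thm:isogeny}, for $t\leq2r-2$ the module $\HH_t$ is then free, and is zero if $t$ is odd. The natural maps
\[C_*(Q,j^*L)\to C_*(G^1,j^*L)\to\pi_\natural L\]
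give a morphism to \eqref{eq:ss} from a spectral sequence with ${}'E^2_{s,t}=H_s(Q,\HH_t)$. Here $Q$ acts trivially on $\HH_t$.

The differentials leaving ${}'E_{2r-1,0}$ land in the terms with $s+t=2r-2$. Such a term vanishes if $t$ is odd. It also vanishes if $t$ is even and $s>0$, since $H_s(Q,\ZZ_l)=0$ for even $s>0$. The remaining term ${}'E^2_{0,2r-2}=\HH_{2r-2}$ is torsion-free, so it receives no non-zero differential. Thus all of ${}'E^2_{2r-1,0}\cong\ZZ/l$ survives.

By Lemma~\ref{lem:chern}, it follows that $E^\infty_{2r-1,0}\neq0$ in \eqref{eq:ss}. But $2r-1\leq g$, so the abutment of \eqref{eq:ss} in degree $2r-1$ is a quotient of $H_{2r-1}(\Fc,\ZZ_l)=0$. This is a contradiction.
\end{proof}

The group $H^{\der}(F)$ has an element of order $l$ whenever $l$ divides its pro-order. Taking $R$ to be faithful, we see that every such prime is a torsion prime as soon as $g\geq2\dim R-1$.

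\begin{corollary}\label{cor:GLn}
Let $H=GL_n$, and let $e$ be the order of $q$ modulo $l$.
\begin{enumerate}
\item If $e>n$, then $\HH_i\cong H_i(\Fc,\ZZ_l)$ for all $i<g$.
\item If $e\leq n$, put $r=\max(e,2)$. If $g\geq2r-1$, then $\HH_i$ has non-zero torsion for some $i\leq2r-2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (2), let $R$ be the standard representation and let $\zeta$ be a primitive $l$th root of unity. If $e=1$, use the element $\operatorname{diag}(\zeta,\zeta^{-1},1,\dots,1)$. If $e>1$, use $\zeta\in F(\zeta)^\times\subset GL_e(F)\subset GL_n(F)$. It has determinant $1$, because $F^\times$ has no element of order $l$.

For (1), by \eqref{eq:ss} it is enough to show that $H_s(B,V)=0$ for $s>0$. Let $x\in|B|$ have Harder--Narasimhan pieces of ranks $n_1,\dots,n_a$. Then $J_x$ is the subgroup of a product $\prod_{u=1}^aGL_{m_u}(\Delta_u)$ on which the product of the reduced norms is $1$. Let $J_x^0$ be the subgroup on which every reduced norm is a unit. It acts on the reduced building with a chamber as strict fundamental domain. Since $e>n$, the stabilisers have pro-order prime to $l$. Hence
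\[H_*(J_x,V\otimes\delta_x)=H_*(J_x/J_x^0,V\otimes\delta_x).\]
If $x=o$, this is $V$ in degree $0$. Otherwise, take an element whose reduced norms have valuations $(1,-1,0,\dots,0)$. On it, $\delta_x$ takes the value $q^{\pm(n_1+n_2)}\not\equiv1\pmod l$. As $J_x/J_x^0$ is abelian, the homology vanishes.
\end{proof}

\section{The Hilbert--Blumenthal tower}
\label{sec:HB}

In this section $F/\QQ_p$ is unramified of degree $f$, $H=GL_2$, and $b$ is basic. A central twist does not change $M$, so we may assume that $\mu_\tau=(1,0)$ for $g$ embeddings and that $\mu_\tau$ is trivial for the others. Then $\Fc=(\mathbb{P}^1)^g$. Put $K_0=SL_2(\Oc_F)$ and $\Gamma=SL_2(\FF_q)$. By Theorem~\ref{thm:stable} we may take $K=\ker(K_0\to\Gamma)$.

\subsection{Hyperspecial level}
\label{sec:hyperspecial}

Pavings like the following are well known; see \cite{Ham} for superbasic elements. We give a direct argument that covers both parities of $g$.

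\begin{lemma}\label{lem:even}
We have $H_i(M_{K_0},\Lambda)=0$ for all odd $i$.
\end{lemma}

\begin{proof}
The space $M_{K_0}$ is a component of the geometric generic fibre of an unramified Rapoport--Zink space of EL type \cite[Lecture~24]{SW}. This formal scheme is formally smooth and locally formally of finite type \cite{RZ}. So its nearby cycles are constant, and its geometric generic fibre has the same cohomology as its reduced subscheme \cite{Ber96,Ber15}. By Poincar\'e duality, it is enough to show that the reduced subscheme has no odd cohomology.

Its perfection is an affine Deligne--Lusztig variety \cite[\S3.2]{Zhu17}. Use Frobenius to move the $f$ graded pieces of a Dieudonn\'e module into a single graded piece $\breve F^2$ of the isocrystal. The variety then classifies chains of lattices
\[L_0\supset L_1\supset\dots\supset L_g=\Phi L_0\]
with successive quotients of length one. Here $\Phi$ is the $f$th power of Frobenius, and is isoclinic. Let $X$ be an open and closed part on which the volume of $L_0$ is fixed. Its points are the walks $(v_u)_{u\in\ZZ}$ in the tree of $PGL_2(\breve F)$ such that $v_{u+g}=\Phi v_u$ and $v_0$ has a prescribed type.

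Since $\Phi$ is isoclinic, it fixes the midpoint of some edge. Let $\eta(u)$ be the distance from $v_u$ to this midpoint; it is periodic in $u$ with period $g$. Consider a non-empty stratum $X_\eta$ on which the function $\eta$ is prescribed. Shift the indices so that $\eta(0)$ is minimal, and build the walk from $v_0$ to $v_g$ one step at a time. A step that increases $\eta$ is a free choice of a point in a projective line with one point removed. Any other step is determined by the previous vertex.

If $\eta(0)=1/2$, then $v_0$ and $v_g$ are ends of the chosen edge. They are determined by their types, and $v_g=\Phi v_0$ holds automatically. If $\eta(0)>1/2$, the walk stays in the branch beyond $v_0$, so $v_g=v_0$. The closing condition is then $\Phi v_0=v_0$, which leaves finitely many choices of $v_0$. In both cases $X_\eta$ is a finite disjoint union of iterated affine line bundles over a point.

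The locus $X_{\leq a}$ where $\sum_{u=1}^g\eta(u)\leq a$ is closed and perfectly proper, and is a finite union of such strata. So it has no odd cohomology, and the restriction maps from $X_{\leq a+1}$ to $X_{\leq a}$ are surjective on cohomology. Every quasi-compact open subset of $X$ lies in some $X_{\leq a}$. Hence $H^*(X,\Lambda)=\varprojlim_aH^*(X_{\leq a},\Lambda)$, and the lemma follows.
\end{proof}

\subsection{Periodicity}
\label{sec:periodicity}

The Sylow $l$-subgroups of $\Gamma$ are cyclic or generalised quaternion, and
\[H^*(\Gamma,\ZZ_l)=\ZZ_l[\gamma]/\bigl((q^2-1)\gamma\bigr),\qquad\deg\gamma=4.\]
Multiplication by $\gamma$ is an isomorphism on Tate cohomology; see \cite[VI.9]{Bro}. For a complex $N$ of $\ZZ_l[\Gamma]$-modules, let $\Theta(N)$ be the fibre of the cap product
\[\gamma:C_*(\Gamma,N)\to C_*(\Gamma,N)[4].\]
Writing $\Theta_i(N)=H_i(\Theta(N))$, we have a long exact sequence
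\begin{equation}\label{eq:gysin}
H_{i+1}(\Gamma,N)\xrightarrow{\gamma}H_{i-3}(\Gamma,N)\to\Theta_i(N)\to H_i(\Gamma,N)\xrightarrow{\gamma}H_{i-4}(\Gamma,N).
\end{equation}

\begin{lemma}\label{lem:sphere}
Let $V$ be a $\ZZ_l$-module with trivial action of $\Gamma$. Then $\Theta_i(V)=0$ for $i\neq0,3$. There are natural isomorphisms $\Theta_0(V)\cong V\cong\Theta_3(V)$, under which the map $H_0(\Gamma,V)\to\Theta_3(V)$ of \eqref{eq:gysin} is multiplication by $q^2-1$.
\end{lemma}

\begin{proof}
For $V=\ZZ_l$, the sequence \eqref{eq:gysin} gives $\Theta_0=\ZZ_l$, an exact sequence
\[0\to\ZZ_l\to\Theta_3\to\ZZ_l/(q^2-1)\to0,\]
and $\Theta_i=0$ for all other $i$. For $V=\FF_l$ it shows that $\Theta_3$ has order $l$. So $\Theta_3(\ZZ_l)$ is free of rank one, and we may choose a generator for which the first map is $q^2-1$. In general, $\Theta(V)=\Theta(\ZZ_l)\otimes_{\ZZ_l}V$.
\end{proof}

\begin{theorem}\label{thm:HB}
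For odd $i<g$ we have $\HH_i=0$. For $0\leq2j<g$ there is an exact sequence
\[0\to\HH_{2j-2}/(q^2-1)\HH_{2j-2}\to\HH_{2j}\to\ZZ_l^{\binom gj}\to0.\]
Consequently $\HH_{2j}\cong\ZZ_l^{\binom gj}\oplus\bigl(\ZZ_l/(q^2-1)\bigr)^{\sum_{u<j}\binom gu}$.
\end{theorem}

\begin{proof}
Consider the complex of $\ZZ_l[\Gamma]$-modules
\[N=R\varprojlim_m\tau^{>-g}\bigl(R\Gamma_c(M_K,\ZZ/l^m)[2g]\bigr).\]
By Theorems~\ref{thm:stable} and~\ref{thm:isogeny}, we have $H_i(N)=\HH_i$ for all $i$, with trivial action of $\Gamma$. Put $Y_i=H_i(\Gamma,N)$ and $\Theta_i=\Theta_i(N)$.

The map $M_K\to M_{K_0}$ is a $\Gamma$-torsor. So $Y_i=H_i(M_{K_0},\ZZ_l)$ for $i<g$, and $Y_g$ is an inverse limit of quotients of the groups $H_g(M_{K_0},\ZZ/l^m)$. By Lemma~\ref{lem:even}, $Y_i=0$ for odd $i\leq g$, and $Y_i$ is torsion-free for all $i<g$. The natural map $\varepsilon:\HH_i\to Y_i$ has finite kernel and cokernel. So for $2j<g$, Theorem~\ref{thm:isogeny} shows that $Y_{2j}$ is free of rank $\binom gj$.

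As $\gamma$ is a torsion class, the two outer maps in \eqref{eq:gysin} vanish for $i\leq g$. Therefore
\begin{equation}\label{eq:theta}
\Theta_i=Y_{i-3}\quad(i\leq g\text{ odd}),\qquad\Theta_i=Y_i\quad(i<g\text{ even}).
\end{equation}
On the other hand, the spectral sequence $\Theta_s(\HH_t)\Rightarrow\Theta_{s+t}$ has only two columns, by Lemma~\ref{lem:sphere}. It gives an exact sequence
\begin{equation}\label{eq:wang}
\Theta_{i+1}\to\HH_{i-2}\to\HH_i\to\Theta_i\to\HH_{i-3}.
\end{equation}

Let $i<g$ be odd, and assume inductively that $\HH_{i-2}=0$. Then the finite group $\HH_i$ injects into the torsion-free group $Y_{i-3}$, and so vanishes.

Let $i<g$ be even. Now \eqref{eq:theta} and \eqref{eq:wang} give an exact sequence
\[Y_{i-2}\xrightarrow{\alpha}\HH_{i-2}\to\HH_i\xrightarrow{\varepsilon}Y_i\to0.\]
In particular $\varepsilon$ is surjective in all even degrees less than $g$. So the image of $\alpha$ is the image of $\alpha\circ\varepsilon:\HH_{i-2}\to\HH_{i-2}$.

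Put $t=i-2$. The map $\alpha$ is the composite $H_t(\Gamma,N)\to\Theta_{t+3}(N)\to H_t(N)$, which is natural for complexes with trivial action on their homology. Apply this naturality to the maps
\[N\leftarrow\tau^{\leq-t}N\to\HH_t[t].\]
On $H_t(\Gamma,-)$ the left map induces $\varepsilon$ and the right map induces an isomorphism. So $\alpha\circ\varepsilon$ is the map $H_0(\Gamma,\HH_t)\to\Theta_3(\HH_t)$. By Lemma~\ref{lem:sphere}, this is multiplication by $q^2-1$.

This proves the exact sequence in the theorem. It splits because its last term is free, and the final formula follows by induction on $j$.
\end{proof}

\begin{thebibliography}{DHKM24}

\bibitem[Ber96]{Ber96}
Vladimir Berkovich, \emph{Vanishing cycles for formal schemes. II}, Invent. Math. \textbf{125} (1996), 367--390.

\bibitem[Ber15]{Ber15}
Vladimir Berkovich, \emph{Finiteness theorems for vanishing cycles of formal schemes}, Israel J. Math. \textbf{210} (2015), 147--191.

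\bibitem[Bor74]{Bor}
Armand Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 235--272.

\bibitem[Boy23]{Boy}
Pascal Boyer, \emph{La cohomologie des espaces de Lubin--Tate est libre}, Duke Math. J. \textbf{172} (2023); arXiv:1309.1946.

\bibitem[Bro82]{Bro}
Kenneth Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics, vol.~87, Springer, 1982.

\bibitem[Cal15]{Cal}
Frank Calegari, \emph{The stable homology of congruence subgroups}, Geom. Topol. \textbf{19} (2015), 3149--3191.

\bibitem[DHKM24]{DHKM}
Jean-Fran\c{c}ois Dat, David Helm, Robert Kurinczuk, and Gilbert Moss, \emph{Finiteness for Hecke algebras of $p$-adic groups}, J. Amer. Math. Soc. \textbf{37} (2024), 929--949.

\bibitem[FS]{FS}
Laurent Fargues and Peter Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[GL]{GL}
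Ian Gleason and Jo\~ao Louren\c{c}o, \emph{On the connectedness of $p$-adic period domains}, arXiv:2210.08625.

\bibitem[GLX]{GLX}
Ian Gleason, Dong Gyu Lim, and Yujie Xu, \emph{The connected components of affine Deligne--Lusztig varieties}, arXiv:2208.07195.

\bibitem[Ham15]{Ham}
Paul Hamacher, \emph{The dimension of affine Deligne--Lusztig varieties in the affine Grassmannian}, Int. Math. Res. Not. (2015), no.~23, 12804--12839.

\bibitem[HI]{HI}
Linus Hamann and Naoki Imai, \emph{Dualizing complexes on the moduli of parabolic bundles}, arXiv:2401.06342.

\bibitem[HL]{HL}
Linus Hamann and Si Ying Lee, \emph{Torsion vanishing for some Shimura varieties}, arXiv:2309.08705.

\bibitem[Kos]{Kos}
Teruhisa Koshikawa, \emph{On the generic part of the cohomology of local and global Shimura varieties}, arXiv:2106.10602.

\bibitem[Mat62]{Mat}
Yoz\^o Matsushima, \emph{On Betti numbers of compact, locally symmetric Riemannian manifolds}, Osaka Math. J. \textbf{14} (1962), 1--20.

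\bibitem[Rie70]{Rie}
Carl Riehm, \emph{The norm 1 group of a $\mathfrak{p}$-adic division algebra}, Amer. J. Math. \textbf{92} (1970), 499--523.

\bibitem[RZ96]{RZ}
Michael Rapoport and Thomas Zink, \emph{Period spaces for $p$-divisible groups}, Annals of Mathematics Studies, vol.~141, Princeton University Press, 1996.

\bibitem[Sch]{Sch}
Peter Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[Sho22]{Sho}
Jack Shotton, \emph{Generic local deformation rings when $l\neq p$}, Compos. Math. \textbf{158} (2022), 721--749.

\bibitem[SW20]{SW}
Peter Scholze and Jared Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Annals of Mathematics Studies, vol.~207, Princeton University Press, 2020.

\bibitem[Zhu17]{Zhu17}
Xinwen Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. (2) \textbf{185} (2017), 403--492.

\bibitem[Zhu20]{Zhu20}
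Xinwen Zhu, \emph{Coherent sheaves on the stack of Langlands parameters}, arXiv:2008.02998.

\end{thebibliography}
\end{document}
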